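\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gs}{\mathcal{G}^s}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tD}{{}^t\!D}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\title{Fourier series and determinants of Gevrey Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

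\maketitle

\tableofcontents

\section*{Introduction}

\subsection*{Periodic orbits and Anosov flows}

The class of flows isolated by Dmitri Anosov in \cite{Ano67} contains the geodesic flows of compact negatively curved manifolds, and its members are often studied through their periodic orbits. Let $(\phi_t)_{t\in\R}$ be such a flow, with generator $X$, on a compact manifold $M$ of dimension $n$ (definitions are given at the start of \S\ref{sec:flows}). A periodic orbit $\gamma$, primitive or not, has a length $T_\gamma$, a primitive length $T_\gamma^\#$ and a linearized Poincar\'e map $\mathcal P_\gamma$. For $\Re z$ large, one forms the \emph{dynamical determinant}
\[
\zeta_X(z)=\exp\Big(-\sum_\gamma \frac{T_\gamma^\#}{T_\gamma}\,\frac{e^{-zT_\gamma}}{|\det(I-\mathcal P_\gamma)|}\Big).
\]
When the flow is $\mathcal C^\infty$, this function is entire and its zeros are the Ruelle--Pollicott resonances, by the work of Paolo Giulietti, Carlangelo Liverani and Mark Pollicott \cite{GLP13} and of Semyon Dyatlov and Maciej Zworski \cite{DZ16}.

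Bounds on the growth of $\zeta_X$ are known under stronger regularity assumptions. For real-analytic flows they go back to David Ruelle \cite{Rue76}, who assumed the invariant foliations to be analytic, and to Hans Henrik Rugh \cite{Rug96} and David Fried \cite{Fri95}. The main theorem of the monograph of Yannick Guedes Bonthonneau and Malo J\'ez\'equel \cite[Theorem 1]{GBJ} is that $|\zeta_X(z)|\le C\exp(C|z|^{ns})$ when the flow is $s$-Gevrey, for any $s\ge1$. The purpose of this paper is to give a short and elementary proof of that theorem, in the following sharper form.

\begin{theorem}\label{thm:main}
Let $s\ge1$, and let $X$ generate an $s$-Gevrey Anosov flow on a compact $s$-Gevrey manifold of dimension $n$. Then $\zeta_X$ extends to an entire function, and there is $C>0$ such that
\[
|\zeta_X(z)|\le C\exp\big(C|z|^{1+(n-1)s}\big)\qquad\text{for all }z\in\C.
\]
In particular, since $1+(n-1)s\le ns$, we have $|\zeta_X(z)|\le C'\exp(C'|z|^{ns})$ for some $C'>0$.
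\end{theorem}

We also allow a potential, see Theorem \ref{thm:weighted}. The continuation of $\zeta_X$ is part of what is proved, and is not an input. Apart from textbook analysis, we only use the definition of an Anosov flow and the stability of Gevrey classes under the usual operations of calculus.

\subsection*{Earlier proofs}

The proof in \cite{GBJ} constructs a Hilbert space on which the resolvent of $X$ is in a Schatten class. This takes a Gevrey pseudo-differential calculus, a globally analytic FBI transform, and a Toeplitz calculus on complex deformations of $T^*M$. These tools also yield results on resonant states and on perturbations of the flow, about which we say nothing.

The work closest to ours is the recent preprint of J\'ez\'equel \cite{Jez26}, to whom the exponent $1+(n-1)s$ is due. He follows Rugh in replacing the flow by maps between transversals. He takes a Markov partition from Rufus Bowen's work \cite{Bow73}, corrects the resulting miscount of periodic orbits, and writes $\zeta_X$ as a quotient of products of Fredholm determinants on spaces of ultradistributions. The quotient is known to be entire \cite{GLP13,DZ16,DG16}, and is bounded using results on entire functions. This applies to basic sets of hyperbolic flows, which we do not consider. On the other hand, it requires $s>1$, and it loses a factor $\log(1+|z|)$ in the exponential when $1+(n-1)s$ is an integer. Theorem \ref{thm:main} shows that this factor is unnecessary for Anosov flows, as was suspected in \cite[\S2.3]{Jez26}.

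We also work on transversals, but we need no Markov partition, no quotient, and no space of ultradistributions. On each disc $\{|z|<N\}$, the function $\zeta_X$ is the determinant of one explicit infinite matrix, and we bound this determinant using the row sums of the matrix. Two devices make this possible.

\subsection*{Random stopping on a cross-section}

The first return map to a cross-section $\Sigma$ is discontinuous, because $\Sigma$ has a boundary. Choose instead a smooth function $q:\Sigma\to[0,1]$ that equals $1$ near the boundary and $0$ on a set met by all orbits. Each time a trajectory crosses $\Sigma$, at a point $x$, let it continue with probability $q(x)$ and stop with probability $1-q(x)$. The passage from one stop to the next is then described by finitely many smooth maps with smooth, compactly supported weights. A periodic orbit can be cut by stops in many ways, but \emph{the probabilities of these ways add up to $1$}. Hence every periodic orbit is counted correctly (Lemma \ref{lemma:count}).

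Inducing on a function instead of a set is classical for Markov chains \cite{Nev72}, and smooth cutoffs play a similar role in the towers of \cite{BS12}. We are not aware of an earlier use of this idea for the determinant of a flow. The cross-section itself is built as in \cite{BW72}.

\subsection*{Fourier series and cutoffs depending on a parameter}

We write the resulting transfer operator in a Fourier basis, and conjugate it by a diagonal weight given by an escape function. A matrix entry is then small for one of two reasons: either its phase is non-stationary, or the weight is small. This mechanism is well known. Weighted Fourier bases were used by Fr\'ed\'eric Faure and Nicolas Roy \cite{FR06}, anisotropic Fourier weights in charts by Viviane Baladi and Masato Tsujii \cite{BT07}, and Gevrey versions are in \cite{Jez20,Jez24,Jez26}. Escape functions obtained by averaging along the dynamics appear in \cite{FRS08,FS11,GBJ}.

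When $s=1$, there is no cutoff as regular as the flow. However, the determinant does not depend on the cutoffs, so \emph{we may choose new cutoffs for each disc $\{|z|<N\}$}. We take them of Ehrenpreis type \cite[\S\S1.3--1.4]{Hor}: they behave like analytic functions up to order $N$. All the values $s\ge1$ are then treated at once. It turns out that only the frequencies of size $O(N^s)$ matter. There are $O(N^{(n-1)s})$ of them, and each contributes a factor $e^{O(N)}$ to the determinant, which explains the exponent in Theorem \ref{thm:main}.

\subsection*{Structure of the paper}

In \S\ref{sec:gevrey} we construct the cutoffs and prove a non-stationary phase estimate. In \S\ref{sec:matrices} we prove two classical facts about infinite matrices and Fourier series. The dynamics only enters in \S\ref{sec:flows}, where Theorem \ref{thm:main} is proved.

In the whole paper $s\ge1$ is fixed, we put
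\[
d=n-1,\qquad \delta=\frac1{s+1},
\]
and $N\ge1$ is an integer parameter, usually left implicit. The positive constants $C$ and $c$ may change from line to line. They never depend on $N$, on $z$, on the frequencies $k,\ell$, or on the integer $m$.

\section{Gevrey functions and oscillatory integrals}\label{sec:gevrey}

We introduce our cutoffs in \S\ref{sec:cutoffs}. In \S\ref{sec:phase} we prove the only estimate of the paper that depends on Gevrey regularity.

\subsection{Gevrey functions and cutoffs}\label{sec:cutoffs}

A smooth function $f$ on an open set $U\subseteq\R^d$ is $s$-Gevrey, or $\Gs$, if on every compact subset of $U$ it satisfies $|\partial^\alpha f|\le CR^{|\alpha|}\alpha!^s$ for some $C,R>0$ and all multi-indices $\alpha$. The case $s=1$ is that of real-analytic functions. We use the following standard facts \cite{Kom79,Kom80,KMR09}. The class $\Gs$ is stable under products, derivatives and composition; the implicit function theorem holds in it; and the flow of a $\Gs$ vector field is $\Gs$ jointly in time and space.

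\begin{definition}
An \emph{admissible cutoff} is a smooth function $\chi:\R^d\to[0,1]$, depending on $N$, such that for some $C$ independent of $N$,
\begin{equation}\label{eq:admissible}
|\partial^\alpha\chi|\le (Cm^2/N)^{|\alpha|}\qquad\text{whenever } m\ge\max(N,|\alpha|).
\end{equation}
\end{definition}

If $\chi$ is admissible then so is $1-\chi$. By the Leibniz rule, a product of two admissible cutoffs is admissible.

\begin{lemma}\label{lemma:cutoff}
Let $B\subset\R^d$ be an open ball, and $\frac12B$ the concentric ball of half the radius. There is an admissible cutoff that is supported in $B$ and equals $1$ on $\frac12B$, for every $N$.
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$, and $\psi$ a smooth probability density supported in the unit ball. For $j\ge1$, put
\[
\epsilon_j=\frac{rN}{5(N+j)^2},\qquad \psi_j=\epsilon_j^{-d}\psi(\cdot/\epsilon_j).
\]
Since $\sum_j\epsilon_j\le r/5$, the infinite convolution $\psi_1*\psi_2*\cdots$ is a probability measure supported in $\{|x|\le r/5\}$. Let $\chi$ be its convolution with the indicator function of $\frac34B$. Only \eqref{eq:admissible} needs to be checked. Putting one derivative on each of $\psi_1,\dots,\psi_{|\alpha|}$ gives $|\partial^\alpha\chi|\le\prod_{j\le|\alpha|}(\|\nabla\psi\|_{L^1}/\epsilon_j)$, and $N+j\le2m$ in each factor.
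\end{proof}

\subsection{Non-stationary phase}\label{sec:phase}

Let $E$ be a compact subset of an open set $U\subseteq\R^d$. Let $F,h_1,\dots,h_p:U\to\R^d$ and $v,\tau:U\to\C$ be $\Gs$ maps. These data do not depend on $N$. Let $\chi_1,\dots,\chi_p$ be admissible cutoffs such that, for every $N$, the amplitude
\begin{equation}\label{eq:amplitude}
g=v\,e^{-z\tau}\prod_{i=1}^p\chi_i\circ h_i
\end{equation}
vanishes outside $E$. For $k,\ell\in\R^d$, put $\lambda=|k|+|\ell|$ and
\[
J(k,\ell)=\int_U e^{2\pi\ii(\ell\cdot F(x)-k\cdot x)}g(x)\,\dd x .
\]
For $|z|\le N$ we have the trivial bound
\begin{equation}\label{eq:trivial}
|J(k,\ell)|\le e^{CN}.
\end{equation}

\begin{prop}\label{prop:phase}
Let $\kappa>0$. There are $C,c>0$ such that, if $|z|\le N$ and $|\tD F(x)\ell-k|\ge\kappa\lambda$ for all $x\in E$, then
\[
|J(k,\ell)|\le\exp\big(CN-c(N\lambda)^\delta\big).
\]
\end{prop}

The proof is by integration by parts. To avoid counting derivatives, we replace all functions by their Taylor polynomials and use Cauchy's inequality.

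\begin{proof}
By \eqref{eq:trivial} we may assume $\lambda>0$. Near $E$, put
\[
W=\lambda^{-1}(\tD F\,\ell-k),\qquad Y=\frac{W}{W\cdot W},\qquad Lu=\Div(uY).
\]
Integrating by parts $m$ times gives $|J(k,\ell)|\le C(2\pi\lambda)^{-m}\sup_E|L^mg|$. We claim that
\begin{equation}\label{eq:claim}
\sup_E|L^mg|\le (Cm^{s+1}/N)^m\qquad\text{for every integer }m\ge N.
\end{equation}

Fix $x\in E$ and $m\ge N$. Let $f$ be one of the following functions: $v$, $\tau$, a component of some $h_i$, or an entry of $DF$. Let $\tilde f$ be its Taylor polynomial of degree $m$ at $x$. There is $R$, independent of $x$ and $m$, such that
\[
|\partial^\alpha f(x)|/\alpha!\le R^{|\alpha|}\alpha!^{s-1}\le(Rm^{s-1})^{|\alpha|}\qquad\text{for }1\le|\alpha|\le m.
\]
Let $\mathbb D\subset\C^d$ be the closed polydisc with center $x$ and radius $\rho=\epsilon Nm^{-s}$, where $0<\epsilon\le1/(2R)$. On $\mathbb D$ we have
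\begin{equation}\label{eq:taylor}
|\tilde f-f(x)|\le\sum_{\alpha\ne0}(\epsilon RN/m)^{|\alpha|}\le C_0\,\epsilon N/m\le C_0\,\epsilon,
\end{equation}
where $C_0$ depends only on $R$ and $d$.

Define $\tilde W$ and $\tilde Y$ on $\mathbb D$ by substituting these polynomials in the formulas for $W$ and $Y$, the dot product being extended bilinearly. The vector $W(x)$ is real, and $\kappa\le|W(x)|\le C$. By \eqref{eq:taylor}, we can therefore fix $\epsilon\le1/C_0$, depending only on $\kappa$ and the data, so that $|\tilde W\cdot\tilde W|\ge\kappa^2/2$ on $\mathbb D$. Then $\tilde Y$ is holomorphic and $|\tilde Y|\le C$ on $\mathbb D$.

Let $\tilde\chi_i$ be the Taylor polynomial of degree $m$ of $\chi_i$ at $h_i(x)$. By \eqref{eq:admissible} and \eqref{eq:taylor},
\[
|\tilde\chi_i\circ\tilde h_i|\le\sum_\alpha\frac1{\alpha!}\Big(\frac{Cm^2}{N}\Big)^{|\alpha|}\Big(\frac Nm\Big)^{|\alpha|}=e^{dCm}\qquad\text{on }\mathbb D.
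\]
Since $|z|\le m$, the holomorphic function $\tilde g=\tilde v\,e^{-z\tilde\tau}\prod_i\tilde\chi_i\circ\tilde h_i$ is thus bounded by $e^{Cm}$ on $\mathbb D$.

By the chain rule, $\tilde g$ and $\tilde Y$ have the same derivatives of order at most $m$ at $x$ as $g$ and $Y$. Hence $L^mg(x)=\tilde L^m\tilde g(x)$, where $\tilde Lu=\Div(u\tilde Y)$. By Cauchy's inequality, applying $\tilde L$ and decreasing the radius of the polydisc by $\rho/m$ multiplies the supremum norm by at most $Cm/\rho$. After $m$ steps we get $|L^mg(x)|\le e^{Cm}(Cm/\rho)^m$, which proves \eqref{eq:claim}.

Consequently, there is $C_1$ such that $|J(k,\ell)|\le\big(C_1m^{s+1}/(N\lambda)\big)^m$ for all $m\ge N$. Now take $m=\lfloor(N\lambda/(eC_1))^\delta\rfloor$. If $m\ge N$, then $|J(k,\ell)|\le e^{-m}$. If $m<N$, then \eqref{eq:trivial} gives $|J(k,\ell)|\le e^{(C+1)N-m}$. The result follows in both cases.
\end{proof}

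\section{Infinite matrices and Fourier series}\label{sec:matrices}

The two lemmas of this section are classical. The first goes back to Henri Poincar\'e and Helge von Koch, and the second is a form of Poisson's summation formula.

\begin{lemma}\label{lemma:det}
Let $A=(A_{ij})$ be a complex matrix indexed by a countable set. Assume that $\sum_j|A_{ij}|\le r_i$ for all $i$, where $r=\sum_ir_i<\infty$. Then the series
\[
\det(I-A)=\sum_{S\text{ finite}}(-1)^{\#S}\det(A_{ij})_{i,j\in S},\qquad
\Tr A^m=\sum_{i_1,\dots,i_m}A_{i_1i_2}A_{i_2i_3}\cdots A_{i_mi_1}
\]
converge absolutely, their terms being bounded by $\prod_{i\in S}r_i$ and $r_{i_1}\cdots r_{i_m}$ respectively. In particular,
\[
|\det(I-A)|\le\prod_i(1+r_i)\qquad\text{and}\qquad|\Tr A^m|\le r^m .
\]
If moreover $\sum_{m\ge1}\frac1m|\Tr A^m|<\infty$, then $\det(I-A)=\exp\big(-\sum_{m\ge1}\frac1m\Tr A^m\big)$.
\end{lemma}

\begin{proof}
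The bounds are immediate, since a finite determinant is at most the product of the $\ell^1$ norms of its rows. For $|w|r<1$, the identity
\[
\det(I-wA)=\exp\Big(-\sum_{m\ge1}\frac{w^m}m\Tr A^m\Big)
\]
holds for every finite principal submatrix of $A$, as one sees by triangularizing it. It then holds for $A$ by dominated convergence. Under the last assumption, both sides are holomorphic for $|w|<1$ and continuous for $|w|\le1$, so they agree at $w=1$.
\end{proof}

\begin{lemma}\label{lemma:poisson}
Let $U\subseteq\R^p$ be open, let $g:U\to\C$ be continuous with compact support, and let $H:U\to(-1,1)^p$ be a $\mathcal C^1$ map whose differential is invertible at each of its zeros. Then
\[
\sum_{k\in\Z^p}\int_Ue^{2\pi\ii k\cdot H(x)}g(x)\,\dd x=\sum_{H(x)=0}\frac{g(x)}{|\det DH(x)|},
\]
provided that the series on the left converges absolutely.
\end{lemma}

\begin{proof}
Let $\mu$ be the image of the measure $g\,\dd x$ under the map $U\to\R^p/\Z^p$ induced by $H$. Its Fourier coefficients are summable, so $\mu$ has a continuous density, whose value at $0$ is the left-hand side. The points of $\supp g$ sent to $0\in\R^p/\Z^p$ are zeros of $H$. There are finitely many of them, and $H$ is a diffeomorphism near each one. By compactness of $\supp g$ and a change of variables, the density of $\mu$ near $0$ is the continuous function $y\mapsto\sum_{x\in\supp g,\,H(x)=y}g(x)/|\det DH(x)|$. Its value at $0$ is the right-hand side.
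\end{proof}

\section{Dynamical determinants of Gevrey Anosov flows}\label{sec:flows}

After stating the results, we build a cross-section in \S\ref{sec:section} and an escape function in \S\ref{sec:escape}. The matrix is defined and estimated in \S\ref{sec:matrix}. In \S\ref{sec:traces} we compute its traces and finish the proof.

\subsection*{Results: a matrix for the dynamical determinant}

Let $M$ be a compact $\Gs$ manifold without boundary, of dimension $n=d+1$, with a smooth Riemannian norm $\|\cdot\|$. Let $X$ be a non-vanishing $\Gs$ vector field on $M$ whose flow $(\phi_t)$ is \emph{Anosov}. That is, there are a continuous invariant splitting $TM=\R X\oplus E_u\oplus E_s$ and constants $C,c>0$ such that
\[
\|\dd\phi_t|_{E_s}\|\le Ce^{-ct}\quad\text{and}\quad\|\dd\phi_{-t}|_{E_u}\|\le Ce^{-ct}\qquad\text{for }t\ge0.
\]
A periodic orbit $\gamma$ is a closed trajectory, of minimal period $T_\gamma^\#$, together with a positive integer multiple $T_\gamma$ of $T_\gamma^\#$. For a point $x$ on it, $\mathcal P_\gamma$ is the restriction of $\dd\phi_{T_\gamma}(x)$ to $E_u\oplus E_s$. It has no eigenvalue of modulus $1$, and its conjugacy class does not depend on $x$. Given a $\Gs$ potential $V:M\to\C$, we put
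\begin{equation}\label{eq:zeta}
e_\gamma(z)=\frac{\exp\int_0^{T_\gamma}(V(\phi_t(x))-z)\,\dd t}{|\det(I-\mathcal P_\gamma)|},\qquad
\zeta_{X,V}(z)=\exp\Big(-\sum_\gamma\frac{T_\gamma^\#}{T_\gamma}\,e_\gamma(z)\Big).
\end{equation}
There is $z_0>0$ such that this series converges absolutely for $\Re z>z_0$. This standard fact is implicit in the definition, and is reproved in Remark \ref{remark:convergence}. Theorem \ref{thm:main} is the case $V=0$ of the following statement.

\begin{theorem}\label{thm:weighted}
The function $\zeta_{X,V}$ extends to an entire function, and there is $C>0$ such that $|\zeta_{X,V}(z)|\le C\exp(C|z|^{1+ds})$ for all $z\in\C$.
\end{theorem}

It will follow from Lemma \ref{lemma:det} and the next proposition.

\begin{prop}\label{prop:matrix}
There are a finite set $\A$ and constants $C,c>0$ with the following property. For every $N\ge1$, there is a matrix $A(z)=A_N(z)$, indexed by $\A\times\Z^d$ and with entries entire in $z$, such that for $|z|\le N$:
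\begin{enumerate}[label=(\roman*)]
\item for every $(a,k)\in\A\times\Z^d$,
\[
\sum_{b,\ell}|A(z)_{(a,k),(b,\ell)}|\le\exp\big(CN-c(N|k|)^\delta\big);
\]
\item for every $m\ge1$, we have $\Tr A(z)^m=\sum_\gamma w_m(\gamma)e_\gamma(z)$, where the numbers $w_m(\gamma)\ge0$ do not depend on $z$ and satisfy
\[
\sum_{m\ge1}\frac{w_m(\gamma)}m=\frac{T_\gamma^\#}{T_\gamma}.
\]
\end{enumerate}
\end{prop}

\subsection{A cross-section}\label{sec:section}

In this paper, the forward orbit of $x$ is $\{\phi_t(x):t>0\}$. Interiors of subsets of a hypersurface are taken in that hypersurface.

\begin{lemma}\label{lemma:section}
There are a $\Gs$ hypersurface $\Sigma\subset M$, transverse to $X$ and $\Gs$-diffeomorphic to an open subset of $(0,1)^d$, compact sets $K_0,K\subset\Sigma$ with $K_0\subset\Int K$, and $t_0>0$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\phi_t(\Sigma)\cap\Sigma=\emptyset$ for $0<t\le t_0$;
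\item every forward orbit meets $\Int K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call \emph{disc} the image of a closed ball of $\R^d$ under a $\Gs$ embedding, transverse to $X$, of a neighbourhood of that ball. If $Z$ is a finite disjoint union of discs, then by transversality and compactness there is $\theta(Z)>0$ such that $\phi_t(Z)\cap Z=\emptyset$ for $0<t\le\theta(Z)$.

The sets $\bigcup_{t>0}\phi_{-t}(\Int D)$, where $D$ is a disc, form an open cover of $M$. Hence there are discs $D_1,\dots,D_P$ whose union meets every forward orbit. They may intersect. We construct finite disjoint unions of discs $\emptyset=Z_0\subset Z_1\subset\dots\subset Z_P$ such that the forward orbit of each point of $D_i$ meets $\Int Z_i$.

Given $Z_{i-1}$, let $D'$ be a disc containing $D_i$ in its interior. The orbit of a point $y\in D_i$ meets the compact set $Z_{i-1}$ at a discrete set of times. So there are a non-empty open interval $I_y\subset(0,\theta(D'))$ and a disc $\Delta_y\subset D'$, with $y\in\Int\Delta_y$, such that $\phi_t(\Delta_y)\cap Z_{i-1}=\emptyset$ for $t\in I_y$. Cover $D_i$ by the interiors of finitely many $\Delta_y$, and choose pairwise distinct times $t_y\in I_y$. The discs $\phi_{t_y}(\Delta_y)$ are pairwise disjoint, by definition of $\theta(D')$. Adding them to $Z_{i-1}$ gives $Z_i$.

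Take $K_0=Z_P$. Enlarge its discs slightly, keeping them disjoint, to get $K$. Enlarge them once more to get a set $Z$, and put $\Sigma=\Int Z$ and $t_0=\theta(Z)$. Then $\Sigma$ is a finite disjoint union of open balls, which we may place inside $(0,1)^d$.
\end{proof}

From now on we identify $\Sigma$ with an open subset of $(0,1)^d$, and $T^*\Sigma$ with $\Sigma\times\R^d$. A \emph{Poincar\'e map} is a map $F$ from an open subset of $\Sigma$ to $\Sigma$ of the form $F(x)=\phi_{\tau(x)}(x)$, where the \emph{time} $\tau$ is a positive $\Gs$ function. It need not be a first return map.

\subsection{An escape function}\label{sec:escape}

Hyperbolicity enters the estimates only through the following lemma.

\begin{lemma}\label{lemma:escape}
There are $c_0>0$ and a continuous function $G:\Sigma\times\R^d\to\R$, positively homogeneous of degree $\delta$ in the second variable, with the following property. If $F$ is a Poincar\'e map, if $x$ and $F(x)$ are in $K$, and if $k=\tD F(x)\ell$ with $\ell\in\R^d$, then
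\[
G(F(x),\ell)-G(x,k)\ge3c_0\big(|k|^\delta+|\ell|^\delta\big).
\]
\end{lemma}

\begin{proof}
Let $X^\perp\subset T^*M$ be the annihilator of $X$. It is invariant under the lifted flow $\Theta_t(x,\xi)=(\phi_t(x),\xi\circ\dd\phi_t(x)^{-1})$. It is the continuous direct sum of the annihilators of $\R X\oplus E_u$ and of $\R X\oplus E_s$. These are invariant, and $\Theta_t$ expands them exponentially, as $t\to+\infty$ and as $t\to-\infty$ respectively. Hence there is $T>0$ such that $\|\Theta_T\omega\|^\delta+\|\Theta_{-T}\omega\|^\delta\ge3\|\omega\|^\delta$ for all $\omega\in X^\perp$. Put
\[
G(\omega)=\int_0^T\big(\|\Theta_u\omega\|^\delta-\|\Theta_{-u}\omega\|^\delta\big)\,\dd u .
\]
Then
\[
\frac{\dd}{\dd t}G(\Theta_t\omega)=\|\Theta_{t+T}\omega\|^\delta+\|\Theta_{t-T}\omega\|^\delta-2\|\Theta_t\omega\|^\delta\ge\|\Theta_t\omega\|^\delta .
\]
For $t\ge t_0$, integrate this over $[0,t]$ and keep only the two intervals of length $t_0/2$ at the ends. We get, with $c$ independent of $t$,
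\begin{equation}\label{eq:growth}
G(\Theta_t\omega)-G(\omega)\ge c\big(\|\omega\|^\delta+\|\Theta_t\omega\|^\delta\big).
\end{equation}

For $x\in\Sigma$, restriction of covectors identifies $X^\perp_x$ with $T^*_x\Sigma=\R^d$, with uniformly equivalent norms for $x\in K$. This defines $G$ on $\Sigma\times\R^d$. On $T_x\Sigma$, the maps $DF(x)$ and $\dd\phi_{\tau(x)}(x)$ agree modulo $\R X$, so $k=\tD F(x)\ell$ means that $\Theta_{\tau(x)}(x,k)=(F(x),\ell)$. Since $\tau(x)\ge t_0$, the result follows from \eqref{eq:growth}.
\end{proof}

We now choose balls on which $G$ hardly depends on $x$, and on which the returns to $K$ are given by finitely many Poincar\'e maps.

\begin{lemma}\label{lemma:balls}
Every $y\in K_0$ is the center of an open ball $B$, with $\overline B\subset K$, such that:
\begin{enumerate}[label=(\roman*)]
\item $|G(x,k)-G(y,k)|\le c_0|k|^\delta$ for $x\in\overline B$ and $k\in\R^d$;
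\item there are Poincar\'e maps $F_1,\dots,F_p$, defined near $\overline B$ and with times $\tau_1<\dots<\tau_p$, such that $F_p(B)\subset K_0$ and, for $x\in B$, every $t\in(0,\tau_p(x)]$ with $\phi_t(x)\in K$ is one of the $\tau_j(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) holds for all small balls, by continuity and homogeneity of $G$. For (ii), follow the forward orbit of $y$ until it reaches $\Int K_0$, and let $t_1<\dots<t_p$ be the times of its visits to $K$, this last one included. The implicit function theorem gives Poincar\'e maps $F_j$ near $y$ with $\tau_j(y)=t_j$. Let $\Lambda$ be the compact set of those $t\in[0,t_p]$ at distance at least $t_0/2$ from $\{0,t_1,\dots,t_p\}$. For $x$ close to $y$, we have $F_p(x)\in K_0$, we have $|\tau_j(x)-t_j|<t_0/2$ for all $j$, and $\phi_t(x)\notin K$ for $t\in\Lambda$. So a time $t\in(0,\tau_p(x)]$ with $\phi_t(x)\in K$ is within $t_0$ of $0$ or of some $\tau_j(x)$. By Lemma \ref{lemma:section}(i), it must be one of the $\tau_j(x)$.
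\end{proof}

Fix finitely many such balls $B_a$, indexed by an ordered set $\A$, such that the balls $\frac12B_a$ cover $K_0$. Let $y_a$ be the center of $B_a$, and $G_a=G(y_a,\cdot)$. Let $F_{aj}$ and $\tau_{aj}$, for $1\le j\le p_a$, be the associated Poincar\'e maps and times, defined on an open neighbourhood $U_a\subset\Sigma$ of $\overline B_a$. None of these choices depends on $N$.

\subsection{The matrix and its decay}\label{sec:matrix}

Let $\chi_a$ be the cutoff given by Lemma \ref{lemma:cutoff} for $B_a$, and define the admissible cutoffs
\[
\sigma_a=\chi_a\prod_{b<a}(1-\chi_b^2),\qquad q=\prod_{a\in\A}(1-\chi_a^2).
\]
They satisfy (the sum telescopes)
\begin{equation}\label{eq:partition}
\sum_{a\in\A}\sigma_a\chi_a=1-q,\qquad q=0\text{ on }K_0,\qquad q=1\text{ outside }K.
\end{equation}
For $a,b\in\A$, $1\le j\le p_a$ and $x\in U_a$, put
\[
g_{ajb}(x)=\sigma_a(x)\Big(\prod_{i<j}q(F_{ai}(x))\Big)\chi_b(F_{aj}(x))\,\exp\int_0^{\tau_{aj}(x)}\big(V(\phi_t(x))-z\big)\,\dd t .
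\]
This weight describes a trajectory that starts in $B_a$, goes through $j-1$ crossings, and stops in $B_b$. For $k,\ell\in\Z^d$, let
\begin{align*}
J_{ajb}(k,\ell)&=\int_{U_a}e^{2\pi\ii(\ell\cdot F_{aj}(x)-k\cdot x)}g_{ajb}(x)\,\dd x,\\
A(z)_{(a,k),(b,\ell)}&=e^{\nu N^\delta(G_a(k)-G_b(\ell))}\sum_{j=1}^{p_a}J_{ajb}(k,\ell),
\end{align*}
where the constant $\nu>0$ is given by the next lemma.

\begin{lemma}\label{lemma:decay}
There are $\nu,C,c>0$ such that, for all $N\ge1$, $|z|\le N$, and all $a,j,b,k,\ell$,
\[
e^{\nu N^\delta(G_a(k)-G_b(\ell))}|J_{ajb}(k,\ell)|\le\exp\big(CN-c(N\lambda)^\delta\big),\qquad\text{where }\lambda=|k|+|\ell|.
\]
\end{lemma}

\begin{proof}
There are finitely many triples $(a,j,b)$, so it is enough to treat one of them, for all small $\nu$. Write $F=F_{aj}$. The amplitude $g_{ajb}$ has the form \eqref{eq:amplitude}, and it vanishes outside the compact set $E=\overline B_a\cap F^{-1}(\overline B_b)$. If $x\in E$ and $k,\ell\in\R^d$ satisfy $k=\tD F(x)\ell$, then Lemmas \ref{lemma:escape} and \ref{lemma:balls}(i) give
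\[
G_b(\ell)-G_a(k)\ge2c_0\big(|k|^\delta+|\ell|^\delta\big)\ge2c_0\lambda^\delta .
\]
Thus the continuous function $|\tD F(x)\ell-k|$ does not vanish on the compact set
\[
\{(x,k,\ell)\in E\times\R^d\times\R^d:\ \lambda=1,\ G_b(\ell)-G_a(k)\le c_0\},
\]
and is bounded below there by some $\kappa>0$. By homogeneity, every pair $(k,\ell)$ falls into one of two cases.

In the first case, $G_b(\ell)-G_a(k)\ge c_0\lambda^\delta$, and the result follows from \eqref{eq:trivial}. In the second case, $|\tD F(x)\ell-k|\ge\kappa\lambda$ for all $x\in E$, and Proposition \ref{prop:phase} applies. Since $|G_a(k)-G_b(\ell)|\le C\lambda^\delta$, the result follows if $\nu$ is small enough.
\end{proof}

We have $(N\lambda)^\delta\ge\frac12(N|k|)^\delta+\frac12|\ell|^\delta$. Summing the bound of Lemma \ref{lemma:decay} over $j$, $b$ and $\ell$ therefore proves Proposition \ref{prop:matrix}(i).

\subsection{Traces and periodic orbits}\label{sec:traces}

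For $x\in K$ and $t>0$, let
\[
Q(x,t)=\prod_{0<u<t,\ \phi_u(x)\in K}q(\phi_u(x)).
\]
This finite product is the probability of not stopping before time $t$. By Lemma \ref{lemma:balls}(ii) and \eqref{eq:partition}, for $x\in B_a$ we have
\begin{equation}\label{eq:survival}
Q(x,\tau_{aj}(x))=\prod_{i<j}q(F_{ai}(x)),\qquad Q(x,t)=0\quad\text{if }t>\tau_{ap_a}(x).
\end{equation}
An \emph{$m$-chain} is a family $(x_i,t_i)_{i\in\Z/m\Z}$ with $x_i\in K$, $t_i>0$ and $\phi_{t_i}(x_i)=x_{i+1}$. It \emph{follows} the periodic orbit through $x_1$ of length $t_1+\dots+t_m$. Its \emph{weight} is $\prod_i(1-q(x_i))\,Q(x_i,t_i)$. We define $w_m(\gamma)$ as the sum of the weights of the $m$-chains that follow $\gamma$. Proposition \ref{prop:matrix}(ii) is then the conjunction of the next two lemmas.

\begin{lemma}\label{lemma:trace}
For $|z|\le N$ and $m\ge1$, we have $\Tr A(z)^m=\sum_\gamma w_m(\gamma)e_\gamma(z)$, and this sum has finitely many non-zero terms.
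\end{lemma}

\begin{lemma}\label{lemma:count}
For every periodic orbit $\gamma$, we have $\sum_{m\ge1}w_m(\gamma)/m=T_\gamma^\#/T_\gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:trace}]
The exponential factors in the definition of $A(z)$ cancel along a cycle of indices. Hence, with $i$ running over $\Z/m\Z$,
\[
\Tr A(z)^m=\sum_{(a_i),(j_i)}\ \sum_{(k_i)\in\Z^{dm}}\ \prod_iJ_{a_ij_ia_{i+1}}(k_i,k_{i+1}),
\]
and this series converges absolutely by Lemma \ref{lemma:decay}. Fix $(a_i)$ and $(j_i)$, and write $F_i=F_{a_ij_i}$. On $U=\prod_iU_{a_i}$, define
\[
g(x_1,\dots,x_m)=\prod_ig_{a_ij_ia_{i+1}}(x_i),\qquad H(x_1,\dots,x_m)=\big(F_{i-1}(x_{i-1})-x_i\big)_i .
\]
Then $H$ takes values in $(-1,1)^{dm}$, and the product above is $\int_Ue^{2\pi\ii k\cdot H}g$, with $k=(k_i)$.

At a zero of $H$, the points $x_i$ lie on a periodic orbit $\gamma$ of length $\sum_it_i$, where $t_i=\tau_{a_ij_i}(x_i)$. Block elimination gives
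\[
|\det DH|=\big|\det\big(I-DF_m(x_m)\cdots DF_1(x_1)\big)\big|=|\det(I-\mathcal P_\gamma)|\ne0,
\]
because $DF_m\cdots DF_1$ is the map induced by $\dd\phi_{T_\gamma}(x_1)$ on $T_{x_1}\Sigma\simeq T_{x_1}M/\R X$. So Lemma \ref{lemma:poisson} computes the sum over $(k_i)$. Only the zeros with $x_i\in B_{a_i}$ for all $i$ contribute. Such a zero defines an $m$-chain $(x_i,t_i)$, and by \eqref{eq:survival} it contributes
\begin{equation}\label{eq:contribution}
e_\gamma(z)\prod_i\sigma_{a_i}(x_i)\chi_{a_i}(x_i)\,Q(x_i,t_i).
\end{equation}

Conversely, take an $m$-chain and a sequence $(a_i)$ for which \eqref{eq:contribution} is not zero. Then $x_i\in B_{a_i}$ and $Q(x_i,t_i)\ne0$. By \eqref{eq:survival} and Lemma \ref{lemma:balls}(ii), we have $t_i=\tau_{a_ij_i}(x_i)$ for exactly one $j_i$. Hence $\Tr A(z)^m$ is the sum of \eqref{eq:contribution} over all $m$-chains and all $(a_i)$, with finitely many non-zero terms. Summing over $(a_i)$ with \eqref{eq:partition} gives the result.
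\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:count}]
Let $\mu=T_\gamma/T_\gamma^\#$, and parametrize the orbit as a map $\gamma:\R/T_\gamma\Z\to M$. The set $Z=\gamma^{-1}(K)$ is finite. For $S\subseteq Z$, put
\[
P(S)=\prod_{t\in S}\big(1-q(\gamma(t))\big)\prod_{t\in Z\setminus S}q(\gamma(t)).
\]
Expanding a product shows that $\sum_{S\subseteq Z}P(S)=1$. Moreover $P(\emptyset)=0$, since $\gamma$ meets $K_0$.

A set $S\subseteq Z$ with $m$ elements and a marked element $u\in S$ define an $m$-chain that follows $\gamma$: start at $x_1=\gamma(u)$, and go once around $\R/T_\gamma\Z$, stopping at the elements of $S$. This chain has weight $P(S)$. Every $m$-chain that follows $\gamma$ is obtained exactly $\mu$ times, since $u$ can be any of the $\mu$ preimages of $x_1$, and $S$ is then determined. Therefore $\mu\,w_m(\gamma)=m\sum_{\#S=m}P(S)$, and
\[
\sum_{m\ge1}\frac{w_m(\gamma)}m=\frac1\mu\sum_{S\ne\emptyset}P(S)=\frac1\mu. \qedhere
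\]
\end{proof}

\begin{remark}\label{remark:convergence}
Take $V=0$, $N=1$ and $z=0$. Lemmas \ref{lemma:det} and \ref{lemma:trace} give $\sum_\gamma w_m(\gamma)/|\det(I-\mathcal P_\gamma)|\le C^m$. Also, $w_m(\gamma)=0$ unless $T_\gamma\ge mt_0$. So for large $\beta>0$, Lemma \ref{lemma:count} yields
\[
\sum_\gamma\frac{T_\gamma^\#}{T_\gamma}\frac{e^{-\beta T_\gamma}}{|\det(I-\mathcal P_\gamma)|}\le\sum_{m\ge1}\frac{C^me^{-\beta mt_0}}m<\infty .
\]
For any $V$, the series in \eqref{eq:zeta} thus converges absolutely when $\Re z>\beta+\sup|V|$.
\end{remark}

Proposition \ref{prop:matrix} is now established, and we can conclude.

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
By Proposition \ref{prop:matrix}(i) and Lemma \ref{lemma:det}, the series $D_N(z)=\det(I-A_N(z))$ converges uniformly for $|z|\le N$. It defines a holomorphic function on $\{|z|<N\}$.

We first bound $D_N$. Since $\delta=1/(s+1)$, we have $(N|k|)^\delta=N|k/N^s|^\delta$. So the bound in Proposition \ref{prop:matrix}(i) is $u_k^N$, where $u_k=\exp(C-c|k/N^s|^\delta)$. Using Lemma \ref{lemma:det} and the inequality $1+u^N\le(1+u)^N\le e^{Nu}$ for $u\ge0$, we find
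\begin{equation}\label{eq:final}
\log|D_N(z)|\le\#\A\cdot N\sum_{k\in\Z^d}e^{C-c|k/N^s|^\delta}\le CN^{1+ds}\qquad\text{for }|z|<N,
\end{equation}
the last step being a comparison with an integral.

We now identify $D_N$. If $|z|<N$ and $\Re z>z_0$, then by Proposition \ref{prop:matrix}(ii) the double series $\sum_{m,\gamma}\frac1mw_m(\gamma)e_\gamma(z)$ converges absolutely, and
\[
\sum_{m\ge1}\frac1m\Tr A_N(z)^m=\sum_\gamma\frac{T_\gamma^\#}{T_\gamma}\,e_\gamma(z).
\]
By Lemma \ref{lemma:det}, $D_N(z)=\zeta_{X,V}(z)$ for these $z$. For $N>z_0$, they form a non-empty open subset of the disc $\{|z|<N\}$. Hence the functions $D_N$, for $N>z_0$, extend one another, and define an entire continuation of $\zeta_{X,V}$. The announced bound is \eqref{eq:final} with $N=\lfloor\max(|z|,z_0)\rfloor+1$.
\end{proof}

\begin{thebibliography}{KMR09}

\bibitem[Ano67]{Ano67}
D.~V. Anosov, \emph{Geodesic flows on closed Riemannian manifolds of negative curvature}, Trudy Mat. Inst. Steklov. \textbf{90} (1967).

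\bibitem[Bow73]{Bow73}
R.~Bowen, \emph{Symbolic dynamics for hyperbolic flows}, Amer. J. Math. \textbf{95} (1973), 429--460.

\bibitem[BS12]{BS12}
V.~Baladi and D.~Smania, \emph{Linear response for smooth deformations of generic nonuniformly hyperbolic unimodal maps}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 861--926.

\bibitem[BT07]{BT07}
V.~Baladi and M.~Tsujii, \emph{Anisotropic H\"older and Sobolev spaces for hyperbolic diffeomorphisms}, Ann. Inst. Fourier \textbf{57} (2007), 127--154.

\bibitem[BW72]{BW72}
R.~Bowen and P.~Walters, \emph{Expansive one-parameter flows}, J. Differential Equations \textbf{12} (1972), 180--193.

\bibitem[DG16]{DG16}
S.~Dyatlov and C.~Guillarmou, \emph{Pollicott--Ruelle resonances for open systems}, Ann. Henri Poincar\'e \textbf{17} (2016), 3089--3146.

\bibitem[DZ16]{DZ16}
S.~Dyatlov and M.~Zworski, \emph{Dynamical zeta functions for Anosov flows via microlocal analysis}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 543--577.

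\bibitem[FR06]{FR06}
F.~Faure and N.~Roy, \emph{Ruelle--Pollicott resonances for real analytic hyperbolic maps}, Nonlinearity \textbf{19} (2006), 1233--1252.

\bibitem[Fri95]{Fri95}
D.~Fried, \emph{Meromorphic zeta functions for analytic flows}, Comm. Math. Phys. \textbf{174} (1995), 161--190.

\bibitem[FRS08]{FRS08}
F.~Faure, N.~Roy and J.~Sj\"ostrand, \emph{Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances}, Open Math. J. \textbf{1} (2008), 35--81.

\bibitem[FS11]{FS11}
F.~Faure and J.~Sj\"ostrand, \emph{Upper bound on the density of Ruelle resonances for Anosov flows}, Comm. Math. Phys. \textbf{308} (2011), 325--364.

\bibitem[GBJ25]{GBJ}
Y.~Guedes Bonthonneau and M.~J\'ez\'equel, \emph{FBI transform in Gevrey classes and Anosov flows}, Ast\'erisque \textbf{456} (2025); arXiv:2001.03610.

\bibitem[GLP13]{GLP13}
P.~Giulietti, C.~Liverani and M.~Pollicott, \emph{Anosov flows and dynamical zeta functions}, Ann. of Math. \textbf{178} (2013), 687--773.

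\bibitem[H\"or90]{Hor}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, second edition, Springer, 1990.

\bibitem[J\'ez20]{Jez20}
M.~J\'ez\'equel, \emph{Local and global trace formulae for smooth hyperbolic diffeomorphisms}, J. Spectr. Theory \textbf{10} (2020), 185--249.

\bibitem[J\'ez24]{Jez24}
M.~J\'ez\'equel, \emph{Distribution of Ruelle resonances for real-analytic Anosov diffeomorphisms}, Ann. H. Lebesgue \textbf{7} (2024), 673--726.

\bibitem[J\'ez26]{Jez26}
M.~J\'ez\'equel, \emph{Bound on the number of Ruelle resonances for Gevrey hyperbolic flows}, preprint (2026), arXiv:2604.13702.

\bibitem[KMR09]{KMR09}
A.~Kriegl, P.~W. Michor and A.~Rainer, \emph{The convenient setting for non-quasianalytic Denjoy--Carleman differentiable mappings}, J. Funct. Anal. \textbf{256} (2009), 3510--3544.

\bibitem[Kom79]{Kom79}
H.~Komatsu, \emph{The implicit function theorem for ultradifferentiable mappings}, Proc. Japan Acad. Ser. A \textbf{55} (1979), 69--72.

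\bibitem[Kom80]{Kom80}
H.~Komatsu, \emph{Ultradifferentiability of solutions of ordinary differential equations}, Proc. Japan Acad. Ser. A \textbf{56} (1980), 137--142.

\bibitem[Nev72]{Nev72}
J.~Neveu, \emph{Potentiel markovien r\'ecurrent des cha\^ines de Harris}, Ann. Inst. Fourier \textbf{22} (1972), no.~2, 85--130.

\bibitem[Rue76]{Rue76}
D.~Ruelle, \emph{Zeta-functions for expanding maps and Anosov flows}, Invent. Math. \textbf{34} (1976), 231--242.

\bibitem[Rug96]{Rug96}
H.~H. Rugh, \emph{Generalized Fredholm determinants and Selberg zeta functions for Axiom A dynamical systems}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 805--819.

\end{thebibliography}

\end{document}
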